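\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Ll}{\langle}
\newcommand{\Rr}{\rangle}
\newcommand{\mcl}{\mathcal}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Mixing time of 2D Navier-Stokes equations with $\alpha$-stable noises]
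{The 2D Navier-Stokes equations driven by $\alpha$-stable noises mix in a time polynomial in the Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the 2D Navier-Stokes equations on a rectangular torus with viscosity $\nu$, an arbitrary body force and a non-degenerate cylindrical $\alpha$-stable noise, $0<\alpha<2$, which may be analytic in space. We prove that the law of the solution converges in total variation to a unique invariant measure, at an exponential rate not smaller than $c\nu(\Rey+\Gr)^{-\kappa}$. Here $\Rey$ and $\Gr$ are the Reynolds and Grashof numbers and $\kappa$ is an absolute constant. On a non-square torus without body force, the mixing time lies between $c\nu^{-1}$ and $C\nu^{-1}\Rey^{5\alpha}$. No truncation, friction or hyperviscosity is used. The usual proofs of mixing wait until the fluid is almost at rest, which is extremely unlikely when $\nu$ is small. We wait instead for one or two large jumps that create a strong stable shear flow. This has polynomially small probability, and near such a flow enhanced dissipation allows two solutions to be coupled exactly at a bounded cost.
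\end{abstract}

\maketitle

\section{Introduction}
This paper is about the speed of convergence to equilibrium for the 2D Navier-Stokes equations on a torus,
\begin{equation}\label{e:NS}
d\omega+(\mathbf u\cdot\nabla\omega-\nu\Delta\omega)\,dt=f\,dt+\e\,dL_t,\qquad \omega=\operatorname{curl}\mathbf u,\quad \operatorname{div}\mathbf u=0,
\end{equation}
where $f$ is a deterministic force and $L_t$ is a cylindrical $\alpha$-stable process. The precise setting is given in Section \ref{s:Set}.

\medskip
The ergodic theory of SPDEs with stable noises began with Lipschitz nonlinearities, see \cite{PSXZ12}. Xu \cite{Xu13} proved unique ergodicity of the real Ginzburg-Landau equation for $\alpha\in(3/2,2)$ by combining the strong Feller property with accessibility of zero. Exponential ergodicity was then obtained for that equation in \cite{WXX17}, and for the Burgers equation with subordinated noise in \cite{DXZ14}. For \eqref{e:NS}, Dong, Xu and Zhang \cite{DXZ11} constructed invariant measures and asked whether they are unique. More recently, \cite{WYZZ} gave general irreducibility criteria for jump noises, and \cite{PZZ24} proved unique ergodicity of the 2D Navier-Stokes equations with a degenerate subordinated Brownian noise, under a moment condition which excludes stable laws.

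For Gaussian noises, exponential mixing at each fixed viscosity is well understood \cite{BKL02,Mat02,HM08,KS12}. For turbulence, however, one needs to know how long mixing takes as $\nu\to0$, and the rates given by these methods are exponentially small in $1/\nu$. One reason is the use of accessibility of zero: the noise has to stay quiet until the fluid has almost stopped. Bedrossian and Liss \cite{BL20} obtained the optimal rate $c\nu$ for each fixed Galerkin truncation (see also \cite{EHL25}), and described an improvement in infinite dimensions as out of reach. Apart from special situations, such as the rough noise which preserves the Gaussian enstrophy measure \cite{DD02} or a noise acting only on the lowest modes, we know of no polynomial bound for the untruncated equations.

\medskip
We prove such a bound for stable noises. It holds for every $\alpha\in(0,2)$ and every body force, in the total variation distance, and for noise coefficients that may decay faster than exponentially. In particular it answers the question of \cite{DXZ11} for these noises. In the fluctuation-dissipation scaling $\e=\nu^{1/\alpha}$, with $f=0$ and a non-square torus, the result reads
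\[
c\,\nu^{-1}\le t_{\rm mix}\le C\,\nu^{-1-5\alpha},\qquad 0<\nu\le 1 .
\]

The idea is to replace the zero state by a very strong shear flow. One or two jumps of the noise create such a flow, so the price is only a power of its amplitude. The shear damps all non-shear modes quickly, and shear modes do not interact with each other. For a while the equation therefore behaves as if its Reynolds number were small. During that time we make two solutions meet by shifting infinitely many small jumps of the noise, at an entropy cost that does not depend on $\nu$. Heavy tails and non-degeneracy are both essential: we prove nothing for purely Gaussian noises or for noises of finite rank.

\medskip
Several ingredients come from earlier work. That single large jumps lead to polynomial time scales is familiar from small noise exit problems \cite{DHI13}. Enhanced dissipation was studied in general in \cite{CKRZ08} and for the Kolmogorov flow in \cite{LX19,IMM19,WZZ20,WZ19}, and it was used to suppress a nonlinearity in \cite{BH17}. Our decay rates are weaker than the sharp ones, but we need them in the form of a Lyapunov functional at the level of $L^2$, to which It\^o's formula applies. Section \ref{s:Shear} builds it from Arnold's energy-enstrophy form and a positive commutator. On the square torus the Kolmogorov flow is degenerate \cite{CEW}, so we use a profile with two modes, together with the passage from resolvent estimates to time averages in \cite{BZ04}. The coupling in Section \ref{s:Cou} is a jump version of the generalized couplings of \cite{Mat02,BKS20}. As in \cite{ATW06} it succeeds in finite time, and as in \cite{LR95} it acts on more and more modes during shorter and shorter intervals.

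\section{Stochastic 2D Navier-Stokes equations driven by additive $\alpha$-stable noises}\label{s:Set}
Fix $\ell\ge1$ and let $\T=(\R/2\pi\ell^{-1}\Z)\times(\R/2\pi\Z)$, with coordinates $(x,y)$. Up to scaling and exchange of the axes this is any rectangular torus, and $\ell=1$ is the square one. Lebesgue measure on a torus or a circle is normalized to have mass one. Let $H$ be the space of real mean zero functions in $L^2(\T)$, with inner product $\Ll\cdot,\cdot\Rr$ and norm $\|\cdot\|$. Put
\[
A=-\Delta,\qquad \|u\|_s=\|A^{s/2}u\|,\qquad V=\mcl D(A^{1/2}).
\]
Let $\Z_*=(\ell\Z\times\Z)\setminus\{0\}$, and let $\{e_k\}_{k\in\Z_*}$ be the orthonormal basis of sines and cosines. Then $Ae_k=|k|^2e_k$ and $|k|\ge1$. For an operator $S$, we write $\nn S$ for the larger of its norms on $H$ and on $V$.

We decompose $H=H_0\oplus H_{\ne}$ and $u=u_0+u_{\ne}$, where $H_0$ consists of the functions independent of $x$. These are the vorticities of shear flows. For $\gamma\ge1$ define
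\[
D(u)=D_\gamma(u)=\|u\|_1^2+\gamma\|u_{\ne}\|^2 .
\]

We write \eqref{e:NS} as
\begin{equation}\label{e:Ome}
d\omega_t+[\nu A\omega_t+B(\omega_t,\omega_t)]\,dt=f\,dt+\e\,dL_t,
\end{equation}
where $\nu,\e>0$, $\|f\|_{-1}<\infty$, and
\begin{itemize}
\item[(i)] $B(u,v)=\p_y(A^{-1}u)\,\p_xv-\p_x(A^{-1}u)\,\p_yv$;
\item[(ii)] $L_t=\sum_{k\in\Z_*}\beta_kl_k(t)e_k$, where the $l_k$ are independent standard symmetric $\alpha$-stable processes, $0<\alpha<2$, and for some $\sigma\in(0,2)$
\[
\sum_{k\in\Z_*}|\beta_k|^\alpha<\infty,\qquad \inf_{k\in\Z_*}|\beta_k|\,e^{|k|^\sigma}>0 .
\]
\end{itemize}
For instance, (ii) allows $\beta_k=|k|^{-\beta}$ with any $\beta>2/\alpha$, and $\beta_k=e^{-|k|}$. The noise produces vorticities of size $\e\nu^{-1/\alpha}$, so the Reynolds and Grashof numbers are
\[
\Rey=\e\,\nu^{-1-1/\alpha},\qquad \Gr=\nu^{-2}\|f\|_{-1}.
\]
Throughout, positive constants $c,C,C_1,\dots$ may depend on $\alpha$, $(\beta_k)$ and $\ell$, but \emph{never on $\nu$, $\e$ or $f$}.

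The following properties of $B$ are proved in the appendix. For $u,v,w\in V$ and $\gamma\ge1$,
\begin{equation}\label{e:BCan}
\Ll B(u,v),v\Rr=0,\qquad \Ll B(u,u),A^{-1}u\Rr=0,\qquad B(u_0,v_0)=0,
\end{equation}
\begin{equation}\label{e:BEst}
|\Ll B(u,v),w\Rr|\le C_0\,\gamma^{-5/12}\,\|u\|\,D_\gamma(v)^{1/2}D_\gamma(w)^{1/2},
\end{equation}
where $C_0\ge1$ does not depend on $\gamma$.

By (ii), $L$ is a L\'evy process in $H$. Its L\'evy measure $\Lambda$ lives on the axes $\R e_k$ and has density $c_\alpha|\beta_k|^\alpha|z|^{-1-\alpha}$ on the $k$-th axis. Hence
\begin{equation}\label{e:Mom}
\int_H\big(\|z\|^2\wedge\|z\|^{\alpha/2}\big)\,\Lambda(dz)<\infty .
\end{equation}
Well-posedness is standard (cf.\ \cite{DXZ11,BLZ14}). The stochastic convolution is c\`adl\`ag in $H$ and locally square integrable in $V$. After subtracting it, one solves \eqref{e:Ome} path by path, using Galerkin approximations, \eqref{e:BCan} and \eqref{e:BEst} with $\gamma=1$. The solution is unique in the same class of paths, depends measurably on the data, and is a Markov process on $H$. We denote its transition probabilities by $\mcl P_t(\omega,\cdot)$, and we use the convention $\|\mu-\mu'\|_{\TV}=\sup_O|\mu(O)-\mu'(O)|$.

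\medskip
We can now state our three results.

\begin{thm}\label{t:Main}
There is an absolute constant $\kappa$ such that the following holds whenever $\Rey\ge1$. Eq.~\eqref{e:Ome} has a unique invariant probability measure $\mu$, and for all $\omega\in H$ and $t\ge0$,
\begin{equation}\label{e:Main}
\|\mcl P_t(\omega,\cdot)-\mu\|_{\TV}\le C\Big(1+\frac{\|\omega\|}{\nu(\Rey+\Gr)}\Big)^{\alpha/2}e^{-\lambda t},
\end{equation}
with $\lambda=c\,\nu\,(\Rey+\Gr)^{-\kappa}$.
\end{thm}

\begin{thm}\label{t:Rect}
If $\ell>1$, $\Rey\ge1$ and $\Gr\le\Rey$, then \eqref{e:Main} holds with $\lambda=c\,\nu\,\Rey^{-5\alpha}$.
\end{thm}

\begin{thm}\label{t:Mix}
Let $\Rey\ge1$, and let $t_{\rm mix}$ be the infimum of the times $t$ such that $\|\mcl P_t(\omega,\cdot)-\mu\|_{\TV}\le1/4$ whenever $\|\omega\|\le\nu(\Rey+\Gr)$. Then
\[
c\,\nu^{-1}\le t_{\rm mix}\le C\,\nu^{-1}(\Rey+\Gr)^{\kappa}.
\]
Under the assumptions of Theorem \ref{t:Rect}, $t_{\rm mix}\le C\nu^{-1}\Rey^{5\alpha}$.
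\end{thm}

\begin{rem}
A constant factor can be moved from $\e$ to $(\beta_k)$, so uniqueness and exponential mixing hold for all $\nu,\e>0$. The value of $\kappa$ given by the proof is very large, and we do not claim that the exponent $5\alpha$ is optimal either.
\end{rem}

For the proofs we rescale. Put
\[
M=\Rey\ge1,\qquad F=\frac{f}{\nu^2\Rey},\qquad K=1+\|F\|_{-1},\qquad\text{so that}\quad MK=\Rey+\Gr .
\]
By self-similarity, $X_t=(\nu\Rey)^{-1}\omega_{t/\nu}$ solves, with a new copy of $L$,
\begin{equation}\label{e:X}
dX_t+[AX_t+MB(X_t,X_t)]\,dt=F\,dt+dL_t .
\end{equation}
We write $P_t(u,\cdot)$ for the transition probabilities of \eqref{e:X}.

We also split the noise. Set $\Lambda^\flat(dz)=e^{-\|z\|^2/z_0^2}\Lambda(dz)$ and $\Lambda^\sharp=\Lambda-\Lambda^\flat$. By \eqref{e:Mom} we can fix $z_0\ge1$ so large that $\Lambda^\sharp(H)\le1$. We realize $L$ as a sum $L^\flat+L^\sharp$ of independent symmetric L\'evy processes with these L\'evy measures. Thus $L^\flat$ is a square integrable martingale, and $L^\sharp$ is a compound Poisson process of rate at most one.

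\section{Shear flows $(Z_t)_{t\ge0}$ created by large jumps}\label{s:Shear}
Suppose that the jumps $z_i$ of $L^\sharp$, at the times $s_i\in[0,T]$, all belong to $H_0$. The corresponding convolution
\begin{equation}\label{e:Z}
Z_t=\sum_{s_i\le t}e^{-A(t-s_i)}z_i
\end{equation}
is a shear flow. In this section and the next it is regarded as deterministic. The linearization of $MB$ at $Z_t$ is
\[
\mcl L_tv:=M[B(Z_t,v)+B(v,Z_t)]=\p_x(U_tv+U_t''A^{-1}v),\qquad U_t=M\p_yA^{-1}Z_t .
\]
It vanishes on $H_0$ and preserves $H_{\ne}$.

\begin{defn}\label{d:Stab}
Let $T,\gamma\ge1$. We call $Z$ \emph{$\gamma$-stabilizing on $[0,T]$} if there are symmetric operators $(S_t)_{0\le t\le T}$ on $H$ such that
\begin{itemize}
\item[(a)] $S_t=I$ on $H_0$, $S_t\ge I$ on $H$, and $\nn{S_t}\le C_*e^{8t}$;
\item[(b)] $t\mapsto S_t$ is right continuous and piecewise $C^1$ in the operator norm of $H$, and $S_t\le S_{t-}$;
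\item[(c)] for all $v\in V$ and all but finitely many $t$,
\[
\Ll\dot S_tv,v\Rr-2\Ll Av+\mcl L_tv,S_tv\Rr\le-2D_\gamma(v).
\]
\end{itemize}
Here $C_*\ge1$ is a constant depending only on $\ell$, large enough for the two lemmas below.
\end{defn}

This section proves two lemmas. The first says that one large jump is stabilizing on a non-square torus. The second says that two almost simultaneous large jumps are stabilizing on every torus.

\begin{lem}\label{l:One}
Let $\ell>1$ and $Mr\ge1$. Then $Z_t=-re^{-t}\cos y$ is $(Mr)^{2/5}$-stabilizing on $[0,1]$.
\end{lem}

\begin{lem}\label{l:Two}
There are constants $b_1>0$ and $C_1\ge1$ with the following property. Let $\ell,T,\gamma\ge1$ and $a\ge C_1(\gamma e^{8T})^{100}$. Let $Z$ be given by \eqref{e:Z} with two jumps $z_1=-r_1\cos y$ and $z_2=3r_2\cos3y$, where
\begin{equation}\label{e:Adm}
s_1,s_2\in(0,1/a],\qquad Mr_1\in[a,2a],\qquad Mr_2\in[b_1a,2b_1a].
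\end{equation}
Then $Z$ is $\gamma$-stabilizing on $[0,T]$.
\end{lem}

Condition (c) is an identity on $H_0$, so we only have to construct $S_t$ on $H_{\ne}$. Writing $v=\sqrt2\,\Re\sum_{p\in\ell\N}e^{ipx}v_p(y)$, with $\N=\{1,2,\dots\}$, identifies $H_{\ne}$ with an orthogonal sum of copies of $L^2(\R/2\pi\Z;\mathbb C)$. On the $p$-th copy $\p_x$ acts as $ip$, and $A$ acts as $A_p=p^2-\p_y^2$.

\begin{proof}[Proof of Lemma \ref{l:One}]
Put $a=Mr$ and $Q=I-A^{-1}$. On $H_{\ne}$ we have $1-\ell^{-2}\le Q\le1$ and $\mcl L_t=ae^{-t}\mcl L$, where $\mcl L=\sin y\,\p_xQ$. In particular $\Ll\mcl Lv,Qv\Rr=0$.

\smallskip
\emph{Step 1.} We construct a symmetric operator $G$ on $H_{\ne}$, a discrete Morawetz multiplier, such that
\begin{equation}\label{e:Mor}
\nn G\le C,\qquad 2\Ll\mcl Lv,Gv\Rr\ge c\|v\|_{-3/2}^2 .
\end{equation}
Work in the $p$-th copy, and let $v_n$, $n\in\Z$, be the Fourier coefficients in $y$. Put $q_n=1-(p^2+n^2)^{-1}$ and $\phi_n=q_nv_n$, so that $(\mcl Lv)_n=\frac p2(\phi_{n-1}-\phi_{n+1})$. Let $h=100p$ and $m_s=m(s)=s(h^2+s^2)^{-1/2}$. Define $G$ by
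\[
\Ll Gv,v\Rr=\sum_nm_{n+1/2}\,\Re(\phi_n\bar\phi_{n+1}).
\]
It is tridiagonal with entries bounded by one, so $\nn G\le C$. Moreover,
\[
2\Ll\mcl Lv,Gv\Rr=\frac p2\sum_nq_n\Big[m_{n-\frac12}|\phi_{n-1}|^2-m_{n+\frac12}|\phi_{n+1}|^2+(m_{n+\frac12}-m_{n-\frac12})\Re(\phi_{n-1}\bar\phi_{n+1})\Big].
\]
Since $m$ is increasing and $2\Re(\phi_{n-1}\bar\phi_{n+1})\ge-|\phi_{n-1}|^2-|\phi_{n+1}|^2$, this is at least $\frac p4\sum_nd_n|\phi_n|^2$, where
\[
d_n=q_{n+1}(3m_{n+\frac12}-m_{n+\frac32})-q_{n-1}(3m_{n-\frac12}-m_{n-\frac32}).
\]
It remains to show that $d_n\ge c(p^2+n^2)^{-3/2}$. As $d_{-n}=d_n$, let $n\ge0$. By the mean value theorem for third differences, there is $\zeta$ with $|\zeta-n|\le3/2$ such that
\[
d_n=(q_{n+1}-q_{n-1})(3m_{n+\frac12}-m_{n+\frac32})-q_{n-1}m'''(\zeta),\qquad
m'''(\zeta)=\frac{3h^2(4\zeta^2-h^2)}{(h^2+\zeta^2)^{7/2}} .
\]
The two factors of the first term satisfy
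\[
q_{n+1}-q_{n-1}\ge\frac{4n}{(p^2+1+n^2)^2},\qquad
3m_{n+\frac12}-m_{n+\frac32}\ge\frac{2n}{(h^2+(n+\frac12)^2)^{1/2}} .
\]
If $n\le25p$, then $|\zeta|\le h/3$ and $-m'''(\zeta)\ge h^{-3}$, so $d_n\ge(1-\ell^{-2})h^{-3}$. If $n>25p$, the first term is at least $7n^{-2}(h^2+n^2)^{-1/2}$. In this case $\zeta\ge0.94n$, and the inequality $h^2\zeta^4\le\frac4{27}(h^2+\zeta^2)^3$ gives
\[
m'''(\zeta)\le\tfrac{16}9\,\zeta^{-2}(h^2+\zeta^2)^{-1/2}\le3n^{-2}(h^2+n^2)^{-1/2}.
\]
Hence $d_n\ge cn^{-3}$, and \eqref{e:Mor} is proved.

\smallskip
\emph{Step 2.} Choose $c_0>0$ with $c_0\nn G\le(1-\ell^{-2})/2$. For $t\le1$, \eqref{e:Mor} yields
\[
2\Ll Av+\mcl L_tv,(Q+c_0G)v\Rr\ge c\big(\|v\|_1^2+a\|v\|_{-3/2}^2\big)\ge\frac c2\big(\|v\|_1^2+a^{2/5}\|v\|^2\big),
\]
because $|k|^2+a|k|^{-3}\ge a^{2/5}$. So we may take $S_t=C(Q+c_0G)$, with $C$ depending only on~$\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:Two}]
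\emph{Step 1. A strictly stable profile.} For $0<b\le b_0$, where $b_0$ is a small absolute constant, let
\[
U=\sin y-b\sin3y=(1-bq)\sin y,\qquad q=1+2\cos2y,\qquad g=-\frac{U''}U=\frac{1-9bq}{1-bq}.
\]
The function $g$ is smooth in $(b,y)$, and $1/2\le g\le2$. Also $1-g=8bq+O(b^2)$, and $q$ has mean one. Splitting a function $\psi(y)$ into its mean $\psi^0$ and the remainder $\psi^1$, we obtain for small $b_0$
\[
\int\big(|\psi'|^2+(1-g)|\psi|^2\big)\ge\|\psi'\|^2+4b|\psi^0|^2-Cb\|\psi^1\|^2\ge b\big(\|\psi'\|^2+\|\psi\|^2\big).
\]
Therefore
\begin{equation}\label{e:Coe}
A_p-g\ge bA_p\qquad\text{for all }p\ge1 .
\end{equation}
Inversion reverses the order of positive operators, so $A_p^{-1}\le(1-b)g^{-1}$. Thus Arnold's form $Q_b=g^{-1}-A^{-1}$ satisfies $b/2\le Q_b\le2$ on $H_{\ne}$.

Let $\mcl L^b=\p_x(U+U''A^{-1})$. On the $p$-th copy it equals $ip\mcl R$, where
\[
\mcl R=U+U''A_p^{-1}=UgQ_b .
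\]
The operator $Q_b\mcl R$ is symmetric. Hence $\Ll\mcl L^bv,Q_bv\Rr=0$, and the group $E_s=e^{-is\mcl R}$ satisfies $\|E_s\|\le2b^{-1/2}$. In the appendix we show that for all $p\ge1$, $N\ge1$, $\lambda\in\R$ and $u\in L^2(\R/2\pi\Z;\mathbb C)$,
\begin{equation}\label{e:Ray}
\|A_p^{-1}u\|^2\le Cb^{-2}N^{-1/15}\big(\|u\|^2+N^2\|(\mcl R-\lambda)u\|^2\big).
\end{equation}

\smallskip
\emph{Step 2. A corrector.} We claim that for each $N\ge1$ there is a symmetric operator $G=G_{b,N}\ge0$ on $H_{\ne}$ such that
\begin{equation}\label{e:Cor}
\nn G+\|\p_bG\|\le CN^2b^{-3/2},\qquad 2\Ll\mcl L^bv,Gv\Rr\ge\|v\|_{-2}^2-Cb^{-3}N^{-1/15}\|v\|^2 .
\end{equation}
Fix a real $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$. The function $z(s)=\chi(s/N)E_su$ satisfies $(\p_s+i\mcl R)z=N^{-1}\chi'(s/N)E_su$. Apply \eqref{e:Ray} to $\hat z(\lambda)=\int e^{is\lambda}z(s)ds$ and integrate in $\lambda$. Plancherel's theorem gives
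\begin{equation}\label{e:Ave}
\frac1N\int_0^N\chi^2(s/N)\|A_p^{-1}E_su\|^2ds\le Cb^{-3}N^{-1/15}\|u\|^2 .
\end{equation}
Let $\rho(s)=\int_s^1\chi^2$, and define on the $p$-th copy
\[
G=\frac1p\int_0^N\rho(s/N)\,E_s^*A_p^{-2}E_s\,ds .
\]
Then
\[
2\Re\Ll ip\mcl Ru,Gu\Rr=-\int_0^N\rho(s/N)\frac d{ds}\|A_p^{-1}E_su\|^2ds .
\]
After integration by parts, this equals $\|A_p^{-1}u\|^2$ minus the left side of \eqref{e:Ave}. This proves the second part of \eqref{e:Cor}. The operators $[\p_y,\mcl R]=U'+U'''A_p^{-1}$ and $\p_b\mcl R$ are bounded uniformly in $p$ and $b$. By Duhamel's formula, $\|[\p_y,E_s]\|+\|\p_bE_s\|\le Csb^{-1}$, and the same holds for $E_s^*$. So $G$, $[\p_y,G]$ and $\p_bG$ have norms at most $CN^2b^{-3/2}$. Since $G$ commutes with $\p_x$, the first part of \eqref{e:Cor} follows.

\smallskip
\emph{Step 3. The interval $[1/a,T]$.} Take $b_1=e^{-9}b_0/2$. By \eqref{e:Adm}, on this interval $\mcl L_t=a(t)\mcl L^{b(t)}$, where
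\[
a(t)=Mr_1e^{s_1-t}\ge ae^{-T},\qquad b(t)=\frac{r_2}{r_1}e^{9s_2-s_1-8t}\in[ce^{-8t},b_0].
\]
Let $\Gamma=C_2\gamma$, with $C_2\ge1$ to be chosen, and set
\[
N=(\Gamma e^{8T})^{45},\qquad \tilde G_t=\frac{\Gamma^3}{a(t)}G_{b(t),N},\qquad J_t=Q_{b(t)}+\tilde G_t .
\]
By \eqref{e:Cor},
\[
\nn{\tilde G_t}+\|\p_t\tilde G_t\|\le Ca^{-1}\Gamma^{93}e^{733T}\le1/8,
\]
provided that $C_1$ is large in terms of $C_2$. In particular $\nn{J_t}+\|\dot J_t\|\le C$. We also have $\Gamma^3b(t)^{-3}N^{-1/15}\le C$ and
\[
2\Ll Av,Q_bv\Rr=\int\big(2g^{-1}|\nabla v|^2-(g^{-1})''v^2-2v^2\big)\ge\|v\|_1^2-C\|v\|^2 .
\]
Combining these bounds with \eqref{e:Cor}, we get for $v\in V\cap H_{\ne}$
\begin{align*}
2\Ll Av+\mcl L_tv,J_tv\Rr-\Ll(\dot J_t+8J_t)v,v\Rr
&\ge\tfrac34\|v\|_1^2+\Gamma^3\|v\|_{-2}^2-C\|v\|^2\\
&\ge\tfrac12\|v\|_1^2+(\Gamma/4-C)\|v\|^2,
\end{align*}
where we used $|k|^2+\Gamma^3|k|^{-4}\ge\Gamma$. The constant $C$ here does not depend on $C_2$. With $C_2=2+4C$, the right side is at least $D_\gamma(v)/2$. Since $J_t\ge b(t)/2\ge ce^{-8t}$, the operators $S_t=C_3e^{8t}J_t$ satisfy (a)--(c) on $[1/a,T]$ for a large constant $C_3$.

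\smallskip
\emph{Step 4. The interval $[0,1/a)$.} Here we use only that
\[
|\Ll\mcl L_tv,v\Rr|=|\Ll U_t''\p_xA^{-1}v,v\Rr|\le C_4a\|v\|^2 .
\]
On $H_{\ne}$ let $S_t=\|S_{1/a}\|\,e^{(2C_4+2)(1-at)}I$. Then (a) and (b) hold, and (c) holds because $a\ge\gamma$.
\end{proof}

\section{Coupling near a stabilizing shear flow}\label{s:Cou}
If the convolution $Z$ of $L^\sharp$ is a shear flow, then by \eqref{e:BCan} the process $Y=X-Z$ solves
\begin{equation}\label{e:Y}
dY_t+[AY_t+\mcl L_tY_t+MB(Y_t,Y_t)]\,dt=F\,dt+dL^\flat_t .
\end{equation}
The next proposition is the main step of the paper. The number $\delta$ in it plays the role of an effective Reynolds number.

\begin{prop}\label{p:Cou}
Let $Z$ be $\gamma$-stabilizing on $[0,T]$. Put $\Theta=C_*e^{8T}$, and assume that
\[
\delta:=C_0\Theta M\gamma^{-5/12}\le1 .
\]
Let $r\ge K$, and let $Y,Y'$ be the solutions of \eqref{e:Y} with initial data $u,u'$ of norm at most $r$.
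\begin{itemize}
\item[(i)] With probability at least $1-CT\Theta^2\delta^2r^2$,
\[
\|Y_T\|\vee\|Y'_T\|\le\delta^{-1},\qquad\|Y_T-Y'_T\|^2\le2C_*e^{-T}\|u-u'\|^2 .
\]
\item[(ii)] If $T=1$, then
\[
\|\Law(Y_1)-\Law(Y_1')\|_{\TV}\le1-\tfrac12\exp(-C\|u-u'\|^2)+C\delta^2r^2 .
\]
\end{itemize}
\end{prop}

\begin{proof}[Proof of (i)]
Write $\Phi_t(w)=\Ll S_tw,w\Rr\ge\|w\|^2$. Since $D(S_tw)\le\Theta^2D(w)$, \eqref{e:BEst} gives
\begin{equation}\label{e:Tri}
M|\Ll B(w_1,w_2),S_tw_3\Rr|\le\delta\|w_1\|D(w_2)^{1/2}D(w_3)^{1/2}.
\end{equation}
Let $v=Y-Y'$ and, with $\inf\emptyset=\infty$,
\begin{equation}\label{e:Tau}
\tau=\inf\Big\{t:\ \|Y_t\|^2+\|v_t\|^2+\int_0^tD(Y_s)ds\ge(8\delta)^{-2}\Big\}.
\end{equation}
It\^o's formula holds for $\Phi_t(Y_t)$. Indeed, one can apply it to finite dimensional projections of $Y$ and pass to the limit, because $S_t$ is bounded on $V$ and the drift in \eqref{e:Y} belongs to $L^2(0,T;V')$. The jumps of $S_t$ only decrease $\Phi_t$. By (c) and \eqref{e:Tri}, up to time $\tau$ the drift of $\Phi_t(Y_t)$ is at most
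\[
-2D(Y)+2\delta\|Y\|D(Y)+2\Theta\|F\|_{-1}\|Y\|_1+\Theta\int\|z\|^2\Lambda^\flat(dz)\le-D(Y)+C\Theta^2r^2 .
\]
By localization and Fatou's lemma,
\begin{equation}\label{e:YBou}
\E\Big[\|Y_{t\wedge\tau}\|^2+\int_0^{t\wedge\tau}D(Y_s)ds\Big]\le CT\Theta^2r^2,\qquad t\le T .
\end{equation}
The difference solves $\p_tv+Av+\mcl L_tv+MB(v,Y)+MB(Y-v,v)=0$. Hence, up to time $\tau$,
\begin{equation}\label{e:vDri}
\begin{split}
\frac d{dt}\Phi_t(v)&\le-2D(v)+2\delta\|v\|D(Y)^{1/2}D(v)^{1/2}+2\delta(\|Y\|+\|v\|)D(v)\\
&\le-D(v)+2\delta^2D(Y)\Phi_t(v).
\end{split}
\end{equation}
The assumption $\delta\le1$ implies $\gamma\ge\Theta$, so that $\Phi_t(v)\le\|v_0\|^2+\Theta\|v_{\ne}\|^2\le D(v)$. The factor
\[
\mcl E_t=\exp\Big(-2\delta^2\int_0^tD(Y_s)ds\Big)
\]
lies in $[1/2,1]$ for $t\le\tau$. Therefore $\|v_t\|^2\le2C_*e^{-t}\|u-u'\|^2$ for $t\le T\wedge\tau$. Together with \eqref{e:YBou} and Chebyshev's inequality, this gives $\PP(\tau\le T)\le CT\Theta^2\delta^2r^2$. Both assertions hold on $\{\tau>T\}$.
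\end{proof}

\begin{proof}[Proof of (ii)]
Now $\Theta=C_*e^8$ is a constant. Put $\theta=1/(2\Theta)$.

\smallskip
\emph{Step 1. Gaussian jumps inside the noise.} Divide $[0,1)$ into consecutive intervals $I_j=[t_j,t_{j+1})$, $j\ge0$, with lengths proportional to $2^{-(1-\sigma/2)j}$. Let $\eta_j=\exp(-C_52^{\sigma j})\le1/2$. If $C_5$ is large, then for all $j\ge0$, $|k|\le2^j$ and $z\ne0$,
\begin{equation}\label{e:Dom}
\frac{4^j}{\sqrt{2\pi}\,\eta_j}e^{-z^2/(2\eta_j^2)}\le c_\alpha|\beta_k|^\alpha|z|^{-1-\alpha}e^{-z^2/z_0^2}.
\end{equation}
Indeed, the ratio of the two sides is at most $C4^j\eta_j^\alpha|\beta_k|^{-\alpha}\sup_{s>0}s^{1+\alpha}e^{-s^2/4}$, and $|\beta_k|\ge c\exp(-2^{\sigma j})$.

The right side of \eqref{e:Dom} is the density of $\Lambda^\flat$ on the $k$-th axis. By superposition of Poisson random measures, we may therefore realize $L^\flat$ on $[0,1)$ as
\[
L^\flat_t=L^\circ_t+\sum_{\zeta_n\le t}\eta_{j_n}\xi_ne_{k_n}.
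\]
Here $(\zeta_n,k_n)_{n\ge1}$ are the points, ordered in time, of a Poisson process in which each $k$ with $|k|\le2^j$ occurs at rate $4^j$ during $I_j$. The index $j_n$ is defined by $\zeta_n\in I_{j_n}$, the $\xi_n$ are i.i.d.\ standard normal, and $L^\circ$ carries the remaining jumps. The objects $L^\circ$, $(\zeta_n,k_n)_n$ and $\xi=(\xi_n)_n$ are independent, and the times $\zeta_n$ accumulate only at $1$. Write $\mcl G=(L^\circ,(\zeta_n,k_n)_n)$.

\smallskip
\emph{Step 2. The controlled solution.} Let $\tilde Y$ solve \eqref{e:Y} on $[0,1)$ from $u'$, with each $\xi_n$ replaced by $\xi_n+h_n$, where
\[
h_n=\theta\,\eta_{j_n}^{-1}\Ll v_{\zeta_n-},e_{k_n}\Rr1_{\{\zeta_n\le\tau\}} .
\]
From now on $v=Y-\tilde Y$, and $\tau$ is defined by \eqref{e:Tau} with this $v$ and with $t<1$. The definition is recursive, and $h_n$ is a function of $\mcl G,\xi_1,\dots,\xi_{n-1}$.

Between the times $\zeta_n$, inequality \eqref{e:vDri} holds up to $\tau$. At a time $\zeta_n\le\tau$, the $k_n$-th coordinate of $v$ is multiplied by $1-\theta$. Let $\pi_j$ be the projection onto the modes $|k|\le2^j$. The Cauchy-Schwarz inequality for the form $\Phi_t$ gives
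\[
\Ll S_tv,\pi_jv\Rr\ge\tfrac34\Phi_t(v)-\Phi_t(v-\pi_jv)\ge\tfrac34\Phi_t(v)-\Theta4^{-j}\|v\|_1^2 .
\]
So during $I_j$ the compensator of these jumps of $\Phi_t(v_t)$ has density
\begin{align*}
4^j\sum_{|k|\le2^j}\big[\Phi_t(v-\theta\Ll v,e_k\Rr e_k)-\Phi_t(v)\big]
&\le4^j\big[-2\theta\Ll S_tv,\pi_jv\Rr+\theta^2\Theta\|v\|^2\big]\\
&\le-\theta4^j\Phi_t(v)+\|v\|_1^2 .
\end{align*}
The last term is absorbed by $-D(v)$ in \eqref{e:vDri}. Let $\Xi$ be the continuous function with $\Xi(0)=0$ and $\Xi'=\theta4^j$ on $I_j$. We have shown that $e^{\Xi(t)}\mcl E_t\Phi_t(v_t)$, stopped at $\tau$, is a nonnegative local supermartingale on $[0,1)$. Thus
\begin{equation}\label{e:vDec}
\E\big[e^{\Xi(t\wedge\tau)}\|v_{t\wedge\tau}\|^2\big]\le2C_*\|u-u'\|^2,\qquad t<1 .
\end{equation}
The proof of \eqref{e:YBou} is unchanged, and Chebyshev's inequality gives
\begin{equation}\label{e:TauEst}
\PP(\tau<\infty)\le C\delta^2r^2 .
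\end{equation}
Note also that $\Xi(t_j)\ge\theta4^{j-1}|I_{j-1}|\ge c2^{(1+\sigma/2)j}$ for $j\ge1$. By \eqref{e:vDec}, $\sum_j\|v_{t_j}\|^2<\infty$ almost surely on $\{\tau=\infty\}$.

\smallskip
\emph{Step 3. The cost of the control.} For fixed $\mcl G$, the map $\xi\mapsto\xi+h$ is triangular and invertible. Given $\mcl G$ and the preceding coordinates, the $n$-th coordinate of $\xi+h$ is normal with mean $h_n$ and variance one. By the chain rule, the relative entropy of $\Law(\mcl G,\xi+h)$ with respect to $\Law(\mcl G,\xi)$ is therefore
\begin{align*}
\mcl H=\frac12\,\E\sum_nh_n^2
&=\frac{\theta^2}2\sum_j4^j\eta_j^{-2}\int_{I_j}\E\big[1_{\{t\le\tau\}}\|\pi_jv_t\|^2\big]dt\\
&\le C\|u-u'\|^2\sum_j4^j\exp\big(2C_52^{\sigma j}-\Xi(t_j)\big)\le C\|u-u'\|^2 .
\end{align*}
The series converges because $\sigma<1+\sigma/2$. The Bretagnolle-Huber inequality \cite[Section 2.4]{Tsy09} states that two probability measures with relative entropy $\mcl H$ are at total variation distance at most $1-\frac12e^{-\mcl H}$.

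Let $\Psi(\mcl G,\xi)$ be the limit of $Y'_{t_j}$ as $j\to\infty$ if it exists, and $0$ otherwise. Almost surely there is no jump at time $1$, so $\Psi(\mcl G,\xi)=Y'_1$. On $\{\tau=\infty\}$ we have $\tilde Y_{t_j}=Y_{t_j}-v_{t_j}\to Y_1$ almost surely, that is, $\Psi(\mcl G,\xi+h)=Y_1$. Consequently
\[
\|\Law(Y_1)-\Law(Y'_1)\|_{\TV}\le\PP(\tau<\infty)+1-\tfrac12e^{-\mcl H},
\]
and (ii) follows from \eqref{e:TauEst}.
\end{proof}

\section{Proof of Theorem \ref{t:Main}}
We first reduce the theorem to a coupling estimate on a ball. The Lyapunov function is that of \cite{DXZ11}, and the argument is the proof of Harris' theorem in \cite{HM11}. We include it because the dependence on the parameters matters.

\begin{lem}\label{l:Har}
There are constants $C_6\ge1$ and $T_0\ge2$ with the following property. Suppose that for some $T_*\ge T_0$ and $\varrho\in(0,1]$,
\begin{equation}\label{e:Doe}
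\|P_{T_*}(u,\cdot)-P_{T_*}(u',\cdot)\|_{\TV}\le1-\varrho\qquad\text{whenever }\|u\|,\|u'\|\le C_6K .
\end{equation}
Then \eqref{e:X} has a unique invariant probability measure $\bar\mu$, and
\[
\|P_t(u,\cdot)-\bar\mu\|_{\TV}\le C(1+\|u\|/K)^{\alpha/2}\exp\Big(-\frac{\varrho\,t}{6T_*}\Big),\qquad u\in H,\ t\ge0 .
\]
\end{lem}

\begin{proof}
Let $\mcl W(u)=(1+\|u\|^2/K^2)^{\alpha/4}$. Its second derivative is bounded uniformly in $K\ge1$, and $|\mcl W(u+z)-\mcl W(u)|\le\|z\|^{\alpha/2}$. By \eqref{e:Mom}, the jumps contribute a bounded term to the drift of $\mcl W(X_t)$. By \eqref{e:BCan} and $-\|u\|_1^2+\Ll F,u\Rr\le(K^2-\|u\|^2)/2$, the rest of the drift is at most $-\frac\alpha4\mcl W+\frac\alpha2$. Hence $P_t\mcl W\le e^{-\alpha t/4}\mcl W+C_7$. Put $\mcl V=\mcl W/C_7$. Choose $T_0$ so that $P_t\mcl V\le\mcl V/2+1$ for $t\ge T_0$, and $C_6$ so that $\mcl V(u)\le8$ implies $\|u\|\le C_6K$.

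For a signed measure $m$ let $\|m\|_*=\int(\frac12+\frac\varrho4\mcl V)\,d|m|$. Take $u\ne u'$ and put $s=\mcl V(u)+\mcl V(u')$. The Dirac masses at $u$ and $u'$ are at distance $1+\varrho s/4$ in this norm, while
\[
\|P_{T_*}(u,\cdot)-P_{T_*}(u',\cdot)\|_*\le1-\varrho1_{\{s\le8\}}+\frac\varrho4\Big(\frac s2+2\Big)\le\Big(1-\frac\varrho6\Big)\Big(1+\frac{\varrho s}4\Big).
\]
Integrate this in $u$ and $u'$ against the positive and negative parts of a measure of total mass zero. It follows that $P_{T_*}$ contracts $\|\cdot\|_*$ by the factor $1-\varrho/6$ on the complete space of probability measures that integrate $\mcl V$. Its fixed point $\bar\mu$ is invariant under every $P_t$, and $\bar\mu(\mcl V)\le2$. The stated bound follows because $P_t$ does not increase total variation distances. It implies uniqueness among all probability measures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Main}]
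Call a positive quantity \emph{polynomial} if it is at most $C(MK)^n$ for an absolute constant $n$. By Lemma \ref{l:Har} and the rescaling, it suffices to prove \eqref{e:Doe} with $T_*$ and $1/\varrho$ polynomial.

Given $T\ge1$ and $\delta\in(0,1]$, define
\[
\gamma=\big(C_0C_*e^{8T}M/\delta\big)^{12/5},\qquad a=C_1(\gamma e^{8T})^{100}\ge M .
\]
Let $\Omega_{T,\delta}$ be the event that $L^\sharp$ has exactly two jumps in $(0,T]$, and that they are as in Lemma \ref{l:Two}. On this event $Z$ is $\gamma$-stabilizing. Since $L^\flat$ is independent of $L^\sharp$, Proposition \ref{p:Cou} applies conditionally on $L^\sharp$, with the given $\delta$. Each of the two ranges of jumps in \eqref{e:Adm} has $\Lambda^\sharp$-measure at least $c(a/M)^{-\alpha}\ge ca^{-2}$. As $\Lambda^\sharp(H)\le1$,
\begin{equation}\label{e:Pro}
\PP(\Omega_{T,\delta})\ge c\,e^{-T}a^{-6}.
\end{equation}
In particular, if $e^T$ and $1/\delta$ are polynomial, then so are $a$ and $1/\PP(\Omega_{T,\delta})$.

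\smallskip
\emph{Step 1. A first shear flow brings the solutions close.} Let $r=C_6K$, and let $X,X'$ solve \eqref{e:X} with the same noise and with initial data $u,u'$ of norm at most $r$. Take
\[
T=\log(8C_*r^2),\qquad\delta=\frac{c}{e^{8T}r\sqrt T},
\]
with $c$ so small that the probability in Proposition \ref{p:Cou}(i) is at least $1/2$. Both $e^T$ and $1/\delta$ are polynomial. With probability at least $\PP(\Omega_{T,\delta})/2$ we have
\begin{equation}\label{e:Clo}
\|X_T-X'_T\|\le1,\qquad\|X_T\|\vee\|X'_T\|\le r':=\delta^{-1}+Ca .
\end{equation}
The number $r'\ge K$ is polynomial.

\smallskip
\emph{Step 2. A second shear flow makes them meet.} Let $\|w\|,\|w'\|\le r'$ and $\|w-w'\|\le1$. Take $\delta'=c'/r'$, with $c'$ so small that the bound in Proposition \ref{p:Cou}(ii) is at most $1-c_1$ for a constant $c_1>0$. Conditioning on $L^\sharp$, we obtain
\[
\|P_1(w,\cdot)-P_1(w',\cdot)\|_{\TV}\le1-c_1\PP(\Omega_{1,\delta'}).
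\]
By the Markov property and \eqref{e:Clo},
\begin{align*}
\|P_{T+1}(u,\cdot)-P_{T+1}(u',\cdot)\|_{\TV}&\le\E\|P_1(X_T,\cdot)-P_1(X'_T,\cdot)\|_{\TV}\\
&\le1-\frac{c_1}2\PP(\Omega_{T,\delta})\PP(\Omega_{1,\delta'}).
\end{align*}
By \eqref{e:Pro}, this gives \eqref{e:Doe} with $T_*=(T+1)\vee T_0$ and with $1/\varrho$ polynomial.
\end{proof}

\section{Proofs of Theorems \ref{t:Rect} and \ref{t:Mix}}
Let $X^\flat$ be the solution of \eqref{e:X} with $L$ replaced by $L^\flat$. It coincides with $X$ before the first jump of $L^\sharp$. By It\^o's formula and \eqref{e:BCan},
\begin{equation}\label{e:Fla}
\E\|X^\flat_t\|^2\le\|X_0^\flat\|^2+CK^2,\qquad t\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:Rect}]
Here $K\le2$. Let $X,X'$ start from $u,u'$ of norm at most $2C_6$. Consider the event that $L^\sharp$ has exactly one jump in $(0,2]$, that it occurs at a time $s\le1$, and that it equals $-r_1\cos y$ with $r_1\ge C_8M^5$. The constant $C_8\ge1$ is chosen below. This event has probability at least $cM^{-5\alpha}$. Condition on a path of $L^\sharp$ in it.

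By \eqref{e:Fla} there is a constant $r\ge2$, independent of $C_8$, such that $\|X_{s-}\|\vee\|X'_{s-}\|\le r$ with probability at least $1/2$. On $[s,s+1]$, the processes $X-Z$ and $X'-Z$ solve \eqref{e:Y} with initial data $X_{s-}$ and $X'_{s-}$. By Lemma \ref{l:One}, Proposition \ref{p:Cou}(ii) applies on this interval with
\[
\delta=C_0C_*e^8M(Mr_1)^{-1/6}\le C\,C_8^{-1/6}.
\]
If $C_8$ is large, then $\delta\le1$ and the bound in Proposition \ref{p:Cou}(ii) is at most $1-c$. So the conditional laws of $X_{s+1}$ and $X'_{s+1}$ are at distance at most $1-c/2$, and the same is then true at time $2$. Averaging over $L^\sharp$ gives \eqref{e:Doe} with $T_*=T_0$ and $\varrho=cM^{-5\alpha}$. Lemma \ref{l:Har} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Mix}]
The upper bounds follow from \eqref{e:Main}. For the lower bound, let $X^\flat_0=u$ with $\|u\|\le K$, and let $t\le1$. By the second identity in \eqref{e:BCan},
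\begin{align*}
\|X^\flat_t\|_{-1}^2-\|u\|_{-1}^2={}&2\int_0^t\big(\Ll F,A^{-1}X^\flat_s\Rr-\|X^\flat_s\|^2\big)ds\\
&+2\int_0^t\Ll A^{-1}X^\flat_{s-},dL^\flat_s\Rr+\sum_{s\le t}\|L^\flat_s-L^\flat_{s-}\|_{-1}^2 .
\end{align*}
By \eqref{e:Fla} and the It\^o isometry, the right side has $L^1(\PP)$ norm at most $CK^2\sqrt t$. Moreover $\PP(X_t\ne X^\flat_t)\le t$. For $O=\{w:\|w\|_{-1}^2>K^2/2\}$, Chebyshev's inequality gives
\[
P_t(0,O)\le C\sqrt t,\qquad P_t(\sqrt2K\cos y,O)\ge1-C\sqrt t .
\]
For $t\le c$, these two laws cannot both be within $1/4$ of the same measure. In the original variables this says that $t_{\rm mix}\ge c/\nu$.
\end{proof}

\begin{rem}
The estimates for \eqref{e:X} remain true if an independent $H$-valued Wiener process is added to $L$, with constants that also depend on its covariance. One includes it in $L^\flat$ and $L^\circ$. It cancels from differences of solutions, and it only adds a martingale and a bounded trace term to each It\^o formula.
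\end{rem}

\section{Appendix: Estimates for the nonlinearity $B$ and the operator $\mcl R$}
\begin{proof}[Proof of \eqref{e:BCan} and \eqref{e:BEst}]
The velocity $\mathbf u=(\p_yA^{-1}u,-\p_xA^{-1}u)$ is divergence free, so $\Ll B(u,v),w\Rr=-\Ll B(u,w),v\Rr$. This and $B(u,A^{-1}u)=0$ give the first two identities in \eqref{e:BCan}. The third is clear from the definition.

By Sobolev embedding, $\|\mathbf u\|_{L^{12}}\le C\|u\|$ and $\|w\|_{L^{12/5}}\le C\|w\|_{1/6}$. By H\"older's inequality and antisymmetry,
\[
|\Ll B(u,v),w\Rr|\le C\|u\|\min\big(\|v\|_1\|w\|_{1/6},\ \|v\|_{1/6}\|w\|_1\big).
\]
Integration in $x$ shows that $\Ll B(u,v_0),w_0\Rr=0$. Hence
\[
\Ll B(u,v),w\Rr=\Ll B(u,v_{\ne}),w\Rr+\Ll B(u,v_0),w_{\ne}\Rr .
\]
Since $\|v_{\ne}\|_{1/6}\le\|v_{\ne}\|^{5/6}\|v\|_1^{1/6}\le\gamma^{-5/12}D_\gamma(v)^{1/2}$, and likewise for $w$, we obtain \eqref{e:BEst}.
\end{proof}

\begin{proof}[Proof of \eqref{e:Ray}]
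Let $\|u\|=1$, and put
\[
\psi=A_p^{-1}u,\qquad\phi=(\mcl R-\lambda)u,\qquad w=u-g\psi,\qquad W=U-\lambda .
\]
Then $\|\psi\|\le1$, $\|\psi'\|_\infty\le C$ and $\|w\|\le3$, uniformly in $p\ge1$. The case $\|\phi\|>1$ is trivial. Otherwise let $s=\|\phi\|\vee N^{-1}\le1$. It suffices to prove that
\begin{equation}\label{e:Goal}
\|\psi\|^2\le Cb^{-2}s^{1/15}.
\end{equation}
We use three forms of the same equation:
\begin{equation}\label{e:Three}
\phi=Uw-\lambda u=Ww-\lambda g\psi=Wu+W''\psi .
\end{equation}

\emph{Case 1: $|\lambda|\le s^{1/15}$.} By the first form, $\|Uw\|\le s':=s+|\lambda|$. Recall that $|U|\ge|\sin y|/2$. Applying the Cauchy-Schwarz inequality separately on $\{|\sin y|\le s'\}$ and on its complement, we get $\|w\|_{L^1}\le C\sqrt{s'}$. Since $w=(A_p-g)\psi$, \eqref{e:Coe} gives
\[
b\|\psi\|_{H^1}^2\le\|w\|_{L^1}\|\psi\|_\infty\le C\sqrt{s'}\,\|\psi\|_{H^1},
\]
and \eqref{e:Goal} follows.

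\smallskip
\emph{Case 2: $|\lambda|>s^{1/15}$.} Let $\eta=s^{2/5}\ge s$ and $W_\eta=(W^2+\eta^2)^{1/2}$. By the second form in \eqref{e:Three},
\begin{equation}\label{e:Psi}
|\psi|\le2|\lambda|^{-1}(|W||w|+|\phi|),\qquad\text{so that}\qquad\|\psi/W_\eta\|\le C/|\lambda| .
\end{equation}
Integration by parts gives
\[
0\le\int W_\eta^2\,|(\psi/W_\eta)'|^2=\int|\psi'|^2+\int\Big(\frac{WW''}{W_\eta^2}+\frac{\eta^2W'^2}{W_\eta^4}\Big)|\psi|^2 .
\]
We combine this with $\|\psi\|^2+\|\psi'\|^2\le\int u\bar\psi$ and the third form in \eqref{e:Three}. The result is
\begin{equation}\label{e:Gro}
\|\psi\|^2\le\int\frac{(\eta^2u+W\phi)\bar\psi}{W_\eta^2}+\int\frac{\eta^2W'^2|\psi|^2}{W_\eta^4}.
\end{equation}
By \eqref{e:Psi}, the first integral is at most $(\eta+s)\|\psi/W_\eta\|\le C\eta/|\lambda|$.

For the second integral, we claim that
\begin{equation}\label{e:Poi}
W'^2|\psi|^2\le C\big(W_\eta|\psi|^2+W^2+s\lambda^{-2}\big)\qquad\text{at every point }y .
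\end{equation}
This is clear if $W'(y)^2\le4\|U''\|_\infty|W(y)|$. Otherwise $|W'|\ge|W'(y)|/2$ within distance $2|W(y)|/|W'(y)|$ of $y$, so $W$ has a zero $y_0$ within that distance. In particular $|\lambda|\le2$. Average the first inequality in \eqref{e:Psi} over an interval of length $s$ around $y_0$. On this interval $|W|\le Cs$ and $|\psi-\psi(y_0)|\le Cs$, so $|\psi(y_0)|\le C\sqrt s/|\lambda|$. As $\psi$ is Lipschitz,
\[
|W'(y)\psi(y)|\le C|\psi(y_0)|+C|W'(y)||y-y_0|\le C\sqrt s/|\lambda|+C|W(y)|,
\]
which proves \eqref{e:Poi}.

For small $b_0$, the circle is a union of four arcs, on each of which either $|U'|\ge1/2$ or $|U''|\ge1/2$. So the set $\{|W|\le t\}$ has measure at most $C\sqrt t$, uniformly in $\lambda$ and $b$. A dyadic decomposition gives $\int\eta^2W_\eta^{-2}\le C\sqrt\eta$. Inserting \eqref{e:Poi} into \eqref{e:Gro} and using \eqref{e:Psi} again, we conclude that
\[
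\|\psi\|^2\le C\Big(\frac\eta{|\lambda|}+\frac\eta{\lambda^2}+\sqrt\eta+\frac s{\eta^2\lambda^2}\Big)\le Cs^{1/5}(1+\lambda^{-2})\le Cs^{1/15}. \qedhere
\]
\end{proof}

\end{document}
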